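# Sharp pseudo-randomness bounds for the deep-zoom logistic map

Claude

*Autonomous unpublished manuscript*

## Abstract

The deep-zoom generator of Machicao and Bruno discards the first $k$ decimals of each point of a logistic orbit and outputs the next $L$. Its quality has been assessed with finite test batteries. Here we determine its worst bias over all linear tests, of any length and with any lags. For the map $4x(1-x)$ this bias is

$$\exp\Big(-\Theta\Big(\sqrt k+\frac{k}{\sqrt L+k^{1/4}}\Big)\Big).$$

For a fixed word size it is therefore $\exp(-\Theta(k^{3/4}))$. The lower bound comes from explicit resonances at the fixed point $0$. We deduce that outputs at arbitrary positions are nearly independent, and give a version for finite precision. For almost every control parameter, the worst bias tends to zero exactly when the map has no attracting cycle. For the tent map of slope 2 it does not tend to zero.

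## 1 Introduction

Simulation and cryptography consume long streams of numbers that should behave as if they were independent and uniform. A pseudo-random number generator (PRNG) can be assessed by running tests on sample files, or by proving that it passes a whole class of tests [1]. A standard class consists of the linear tests, which add up multiples of selected outputs and check whether the sum is balanced. A generator that passes all of them is said to have small bias [2].

The logistic map was proposed as a generator by Ulam and von Neumann [3], but its raw values are neither uniform nor independent [4]. Machicao and Bruno [5] observed that both defects fade when the first $k$ decimals are discarded, and reported that their $k$-logistic map passes DIEHARD and NIST for $k\ge4$. The method has since been used in ciphers and composite generators [6–8], with experimental evidence of its quality. The last digits of exactly computed orbits are studied in [9].

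The closest rigorous work that we know is by Diamond and Vladimirov [10]. They proved that quantization errors along orbits become independent and uniform as the grid is refined, with applications to polynomial maps of the interval. Vladimirov [11] treats linear systems, and Wang et al. [12] bound the bias of individual deep bits. Limit theorems of this kind fix the block of iterates before the zoom increases. A generator works in the opposite order: $k$ is fixed, and the test may then inspect as much of the stream as it likes. We know of no earlier bound for the $k$-logistic map that is uniform in the length and lags of the test.

In this paper we prove such a bound and show that it is optimal up to the constant in the exponent. Two classical ideas enter the proof. One is averaging over inverse branches, as in Dolgopyat's method and in work on Fourier decay [13,14]. The other is the central index of Wiman–Valiron theory [15]. Small values of lacunary and random Fourier series are a related subject (see [16] and its references), although we use no result from it.

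Section 2 collects the analytic tools. Section 3 defines the tests and states the main theorem, which is proved in Section 4. Section 5 draws consequences for the PRNG, and Section 6 treats other parameters and the tent map. Sections 7 and 8 contain the discussion and conclusions.

## 2 Preliminaries

Logarithms are to base 2, and $\log^+=\max(\log,0)$. We write $e(y)=e^{2\pi iy}$, $\{y\}$ for the fractional part, and $\|y\|$ for the distance to $\mathbb Z$. The letters $c,C$ denote positive absolute constants that may change from line to line.

### 2.1 Logistic orbits and oscillatory integrals

Until Section 6, the map is $f(x)=4x(1-x)$. Its orbits are

$$x_t=X_t(\theta)=\tfrac12(1-\cos 2^t\theta).$$

If $\theta$ is uniform modulo $2\pi$, then $x_0$ has the ergodic invariant density $1/(\pi\sqrt{x(1-x)})$. Expectations of functions of $\theta$ refer to this uniform law.

We use van der Corput's lemma [17, Ch. VIII, Prop. 2]. If a smooth real function satisfies $|\phi^{(j)}|\ge\lambda$ on an interval, with $\phi'$ monotone when $j=1$, then the integral of $e(\phi)$ over that interval has modulus at most $C2^j\lambda^{-1/j}$.

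**Lemma 1.** Let $\phi$ be a real trigonometric polynomial of degree at most $2^m$. Suppose that $\max_{1\le j\le r}|\phi^{(j)}|\ge\eta>0$ throughout $[\theta_1,\theta_2]\subset[0,2\pi]$. Then, for $\lambda>0$,

$$\Big|\int_{\theta_1}^{\theta_2}e(\lambda\phi)\,d\theta\Big|\le C2^m4^r(\lambda\eta)^{-1/r}.$$

*Proof.* We may assume $\lambda\eta\ge1$. Cut the interval at the zeros of $\phi''$ and of $\phi^{(j)}\pm\eta$ for $1\le j\le r$. There are $O(r2^m)$ pieces. On each piece $\phi'$ is monotone and one fixed derivative has modulus at least $\eta$, so van der Corput's lemma applies. ∎

### 2.2 Fourier expansion of a digit

For an integer $Q\ge2$ and a residue $a$ modulo $Q$, put $g_a(y)=e(a\lfloor Qy\rfloor/Q)$. This function has period 1. Represent $a$ with $|a|\le Q/2$ and set $\sigma=a/Q$. Then $g_a(y)=e(ay)e(-\sigma\{Qy\})$, so the frequencies of $g_a$ are $h=a+Q\ell$ with $\ell\in\mathbb Z$. We have $g_0=1$, and for $a\ne0$,

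$$\hat g_a(h)=\frac{1-e(-\sigma)}{2\pi i(\sigma+\ell)},\qquad |\hat g_a(h)|=\frac{Q|\sin\pi\sigma|}{\pi|h|}\le\min\Big(1,\frac1{|\ell|}\Big).\tag{1}$$

For $j\ge0$, let $S_jg_a$ be the part of the Fourier series with $|\ell|<2^j$. Put $\Delta_j=S_j-S_{j-1}$, where $S_{-1}=0$. The frequencies of $\Delta_jg_a$ have modulus at most $Q2^j$, and the moduli of its coefficients sum to at most 2. Moreover,

$$|g_a-S_jg_a|(y)+|\Delta_jg_a|(y)\le CW_j(Qy),\qquad W_j(z)=\min\Big(1,\frac{2^{-j}}{\|z\|}\Big).\tag{2}$$

Indeed, summation by parts in (1) bounds the tail by $C2^{-j}/\|Qy\|$. Also $|S_jg_a|\le3$, because the partial sum differs from the corresponding Fejér mean by at most 2.

## 3 Linear tests on the k-right digits

**Definition 1.** For integers $N,Q\ge2$, the *deep-zoom outputs* are

$$Z_t=\lfloor Q\{Nx_t\}\rfloor,\qquad t\ge0.$$

We write $n=\log N$ and $w=\log Q$.

The choice $N=10^k$, $Q=10^L$ gives the digit blocks of [5]. The choice $Q=2^{32}-1$ gives the 32-bit discretization of [5], applied to $\{10^kx_t\}$.

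**Definition 2.** A *linear test* is a nonzero, finitely supported sequence $a=(a_t)_{t\ge0}$ of residues modulo $Q$. Its value is

$$\chi_a=e\Big(\frac1Q\sum_ta_tZ_t\Big)=\prod_tg_{a_t}(Nx_t).$$

The *bias* of the generator is $\beta(N,Q)=\sup_a|\mathbb E\chi_a|$.

The support of $a$ may have any size and position. In particular, $\beta=0$ exactly when the whole sequence is independent and uniform.

**Theorem 1.** Put

$$\Lambda=\sqrt n+\frac{n}{\sqrt w+n^{1/4}}.$$

(i) For all $N,Q\ge2$ we have $\beta(N,Q)\le C2^{-c\Lambda}$. The same bound holds if the seed $x_0$ is uniform on $[0,1]$.

(ii) For each odd prime $p$ there is a constant $C_p$ such that $\beta(N,Q)\ge2^{-C_p\Lambda}$ whenever $p\mid Q$ and $n\ge C_p$.

Both $10^L$ and $2^{32}-1$ are divisible by 5, so the bounds match for both output formats. For large $k$, decimal blocks have three regimes.

| Digits per output | Order of $\log(1/\beta)$ |
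|---|---|
| $1\le L\le\sqrt k$ | $k^{3/4}$ |
| $\sqrt k\le L\le k$ | $k/\sqrt L$ |
| $L\ge k$ | $\sqrt k$ |

## 4 Analysis of the k-logistic map

Sections 4.1–4.3 prove the upper bound. We reduce a test of any length to a finite window, where only frequencies of moderate size matter, and show that such frequencies cannot produce a very flat phase. Sections 4.4–4.5 construct a very flat phase and show that its effect survives in the digits.

### 4.1 From Fourier coefficients to digits

The series (1) does not converge absolutely. The next lemma handles a product of $d$ such series at a cost that is only exponential in $d$.

**Lemma 2.** There is an absolute integer $A\ge1$ with the following property. Call $h\in\mathbb Z^d$ *moderate* if $\sum_i\log^+(|h_i|/Q)\le Ad$. Let $Y$ be a random vector in $\mathbb R^d$ and $\varrho$ a random variable with $|\varrho|\le1$. Suppose that

$$|\mathbb E\,e(h\cdot Y)|\le\varepsilon\quad\text{and}\quad|\mathbb E\,\varrho\,e(h\cdot Y)|\le\varepsilon$$

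for every moderate $h\ne0$, where $\varepsilon\le1$. Then, for residues $b_1,\dots,b_d$ not all zero,

$$\Big|\mathbb E\,\varrho\prod_ig_{b_i}(Y_i)\Big|\le2^{-d}+C^d\sqrt\varepsilon .$$

*Proof.* Put $J=Ad$ and abbreviate $g_{b_i}(Y_i)$ to $g_i$. Expand the factors one after another, stopping when the total level reaches $J$:

$$\prod_ig_i=\sum_{j_1+\dots+j_d\le J}\prod_i\Delta_{j_i}g_i+\sum_{i=1}^d\ \sum_{j_1+\dots+j_i=J}\Big(\prod_{l<i}\Delta_{j_l}g_l\Big)(g_i-S_{j_i}g_i)\prod_{l>i}g_l .$$

Each of the two parts has at most $\binom{J+d}{d}\le(3(A+1))^d$ terms. A term of the first part has only moderate frequencies, and these are nonzero because $h_i\equiv b_i \pmod Q$. It therefore contributes at most $2^d\varepsilon$.

By (2), a term of the second part has modulus at most $C^d\prod_{l\le i}W_{j_l}(QY_l)$. For $M=2^j$, define

$$T_j(z)=M^{-3}\sum_{u=1}^M\Big(\frac{\sin\pi uz}{\sin\pi z}\Big)^2 .$$

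This trigonometric polynomial has degree less than $M$, nonnegative coefficients with sum at most 1, and mean at most $1/M$. We also have

$$\sum_{u=1}^M\sin^2\pi uz\ge cM\min(1,M\|z\|)^2 .$$

For $M\|z\|\le1$ this follows by keeping the terms $u\le\max(1,M/2)$. Otherwise the sum is at least $M/2-1/(4\|z\|)\ge M/4$. Hence $W_j^2\le CT_j$.

All frequencies of $\prod_{l\le i}T_{j_l}(QY_l)$ are moderate, so its expectation is at most $2^{-J}+\varepsilon$. By Cauchy–Schwarz, the two parts together contribute at most

$$\big(C_0(A+1)\big)^d\big(2^{-Ad/2}+\sqrt\varepsilon\big),$$

where $C_0$ does not depend on $A$. Choose $A$ with $C_0(A+1)2^{-A/2}\le1/2$. ∎

### 4.2 Flatness of moderate phases

**Lemma 3.** Let $m\ge2$, $\alpha\in2^{-m}\mathbb Z$ and $\delta_t=\|2^{t+1}\alpha\|$. Let $h_t,h'_t$ for $0\le t<m$ be integers, not all zero, with $h'_t=0$ whenever $\delta_t=0$. Put $H_t=\max(|h_t|,|h'_t|)$ and assume

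$$\sum_t\log^+(H_t/Q)\le2Am.\tag{3}$$

Define $c_t=h_t+h'_te(2^t\alpha)$ and $\phi(\theta)=\operatorname{Re}\sum_tc_te^{i2^t\theta}$. Then there is a positive integer $r\le C\min(m,\sqrt w+m^{1/3})$ such that

$$\max\big(|\phi^{(r)}|,|\phi^{(r+1)}|\big)\ge2^{-m-1}\quad\text{everywhere}.$$

*Proof.* *Small coefficients.* Write $e(2^t\alpha)=\epsilon e^{i\pi\delta}$ with $\epsilon=\pm1$ and $|\delta|=\delta_t$. Taking imaginary parts gives $|c_t|\ge2|h'_t|\delta_t$. Thus $c_t=0$ only if $h_t=h'_t=0$. Furthermore,

$$|c_t-(h_t+\epsilon h'_t)|\le\pi|h'_t|\delta_t\le\tfrac\pi2|c_t|.$$

If $0<|c_t|\le1/4$, the integer $h_t+\epsilon h'_t$ must vanish. Then $h'_t\delta_t\ne0$, and

$$0<2\delta_t\le|c_t|\le\pi H_t\delta_t.\tag{4}$$

In particular, every nonzero $c_t$ has modulus at least $2^{-m}$.

*A dominant term.* For $i\ge0$, let $s_i$ be an index $t$ maximizing $|c_t|2^{10it}$. The sequence $(s_i)$ is nondecreasing. Let $K$ be the least index with $s_K=s_{K+1}$. Then $s_0<\dots<s_K$, so $K<m$.

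Put $s=s_K$ and $r=10K+4$. Maximality at $K$ and at $K+1$ gives

$$|c_t|2^{jt}\le16^{-|t-s|}|c_s|2^{js}\qquad(j=r,r+1).$$

At each $\theta$, for one of these two values of $j$, the term of $\phi^{(j)}$ with index $s$ has modulus at least $|c_s|2^{js}/\sqrt2$. The other terms total at most $\frac2{15}|c_s|2^{js}$. This proves the asserted lower bound.

*The size of $K$.* Let $q=\lfloor K/6\rfloor$. It remains to rule out that both $q^2\ge w$ and $q^3\ge Am$. Suppose that they hold, and put $u_i=\log|c_{s_i}|$. Maximality of $s_i$ gives

$$u_i-u_l\ge10i(s_l-s_i)\ge10i(l-i)\qquad(i<l\le K).\tag{5}$$

If $u_{3q}\ge0$, then $2H_{s_i}\ge|c_{s_i}|\ge2^{10q^2}$ for $q\le i<2q$.

If $u_{3q}<0$, take $4q\le i<5q$. From (5) and $u_K\ge-m$ we obtain

$$u_i<-30q^2,\qquad u_i-u_K\ge40q^2,\qquad s_K-s_i\le\frac m{40q}\le q^2 .$$

So (4) applies at both $s_i$ and $s_K$. It gives $\delta_{s_i}\le2^{-30q^2}$, and hence $\delta_{s_K}=2^{s_K-s_i}\delta_{s_i}\ge\delta_{s_i}$. A second use of (4) yields

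$$2^{40q^2}\le|c_{s_i}|/|c_{s_K}|\le2H_{s_i}.$$

In both cases, $q$ distinct indices satisfy $\log(H_t/Q)\ge8q^2$. Then (3) gives $8q^3\le2Am$, a contradiction. ∎

### 4.3 The upper bound

*Proof of Theorem 1(i).* Relative to the uniform law, $\theta$ has density $\rho=1$ for an invariant seed and $\rho=\frac\pi2|\sin\theta|$ for a uniform seed. In both cases the supremum and the Lipschitz constant of $\rho$ are at most 2. Doubling $\theta$ preserves these two bounds. We may therefore shift time and assume $a_0\ne0$.

Fix $m\ge2$ and put $G=\rho\prod_{t<m}g_{a_t}(NX_t)$. Let $\alpha$ range over $\{i/2^m:0\le i<2^m\}$. The factors of $\chi_a$ with $t\ge m$ have modulus one and are invariant under $\theta\mapsto\theta+2\pi\alpha$. Averaging over $\alpha$ and applying Cauchy–Schwarz removes them:

$$|\mathbb E\rho\chi_a|^2\le\mathbb E\Big|2^{-m}\sum_\alpha G(\theta+2\pi\alpha)\Big|^2=2^{-m}\sum_\alpha\mathbb E\,G(\theta)\overline{G(\theta+2\pi\alpha)}.\tag{6}$$

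The values $\alpha=0,\frac12$ contribute at most $8\cdot2^{-m}$.

Fix any other $\alpha$, so that $\delta_0\ne0$, and put $X'_t=X_t(\theta+2\pi\alpha)$. If $\delta_t=0$, then $X'_t$ is $X_t$ or $1-X_t$. Accordingly, $g_{a_t}(NX_t)\overline{g_{a_t}(NX'_t)}$ equals $1$ or $e(a_t/Q)g_{2a_t}(NX_t)$ almost everywhere.

Up to a constant of modulus one, the integrand in (6) is therefore $4\varrho\prod_{i\le d}g_{b_i}(Y_i)$, where $\varrho=\rho(\theta)\rho(\theta+2\pi\alpha)/4$. The vector $Y$ lists all $NX_t$ with $t<m$, together with those $NX'_t$ for which $\delta_t\ne0$. Thus $m\le d\le2m$, and one of the $b_i$ equals $a_0\ne0$.

For a moderate nonzero frequency, $h\cdot Y$ is a constant minus $N\phi/2$, with $\phi$ as in Lemma 3. By Lemmas 1 and 3, the integral of $e(h\cdot Y)$ over any subinterval of $[0,2\pi]$ has modulus at most $C^mN^{-1/R}$, where

$$R=C\min(m,\sqrt w+m^{1/3}).$$

Integration by parts gives a bound of the same form with the Lipschitz weight $\varrho$. Lemma 2 and (6) now imply

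$$|\mathbb E\rho\chi_a|^2\le12\cdot2^{-m}+C^m2^{-n/(2R)}.\tag{7}$$

Take $m=\lfloor c_1\Lambda\rfloor$ with a small constant $c_1\le1/2$. If $m<2$, there is nothing to prove. If $\sqrt n$ is the larger term of $\Lambda$, then $mR\le Cm^2\le Cc_1n$. Otherwise $m\le2c_1n/(\sqrt w+n^{1/4})\le n^{3/4}$, and again

$$mR\le Cm(\sqrt w+n^{1/4})\le Cc_1n.$$

For small enough $c_1$, the last term of (7) is thus at most $2^{-m}$. ∎

### 4.4 Resonance at the fixed point

In the rest of Section 4 and in Appendix A, $m$ exceeds a suitable absolute constant, and indices run over $0,\dots,m-1$. For $h\in\mathbb Z^m$ put

$$\phi_h(\theta)=\sum_th_t\cos2^t\theta,\qquad I(h)=\mathbb E\,e\Big(N\sum_th_tX_t\Big).$$

Define the vector $P=(P_t)$ by

$$P(z)=\sum_tP_tz^t=\prod_{j=1}^{m-1}(z-4^j).$$

Its entries are nonzero integers, with $P_{m-1}=1$, $|P_{m-2}|\le4^m$ and $\sum_t|P_t|\le2^{m^2}$. The combination $\sum_tP_tx_t$ is very flat at the fixed point. For example, $m=3$ gives

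$$x_2-20x_1+64x_0=128x_0^3-64x_0^4.$$

We must show that the other frequencies of a digit test cannot cancel this resonance.

**Lemma 4.** Let $0\le v<m$, and let $b\in\mathbb R^m$ satisfy $|\sum_tb_t4^{tj}|\le\varepsilon$ for $1\le j\le m-v$. For every set $F$ of $v$ indices,

$$\max_t|b_t/P_t|\le8^{vm}\max_{u\in F}|b_u/P_u|+2^{m^2}\varepsilon,$$

where a maximum over the empty set is zero.

*Proof.* Let $\omega_t=4^t\prod_{s\ne t}(4^t-4^s)$. The Vandermonde system $\sum_ty_t4^{tj}=0$ for $1\le j<m$ has a one-dimensional solution space. Both $(P_t)$ and $(1/\omega_t)$ solve it, so $P_t\omega_t$ does not depend on $t$.

For $t\notin F$, put $V(z)=z\prod_{s\notin F\cup\{t\}}(z-4^s)$. This polynomial has degree $m-v$, and the moduli of its coefficients sum to at most $2^{m^2}$. Hence

$$\Big|b_tV(4^t)+\sum_{u\in F}b_uV(4^u)\Big|\le2^{m^2}\varepsilon.$$

For $u\in F\cup\{t\}$, the quotient $\omega_u/V(4^u)$ is a product of $v$ factors, each with modulus in $[1,4^m]$. Thus $|P_uV(4^u)|\le4^{vm}|P_tV(4^t)|$. Dividing by $|P_tV(4^t)|\ge1$ gives the claim. ∎

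Set $\eta=2^{-10m^2}$. Let $r(h)$ be the least $r\ge1$ such that $\max_{1\le j\le r}|\phi_h^{(j)}|\ge\eta$ everywhere.

**Lemma 5.** (a) If $h\ne0$, then $r(h)\le2m$.

(b) Suppose that no $h_t$ vanishes and that $|\phi_h^{(j)}(\theta)|<\eta$ for $1\le j<2m$. Then $|\sin\theta|\le2^{-7m^2}$ and $(\epsilon h_0,h_1,\dots,h_{m-1})\in\mathbb ZP$, where $\epsilon$ is the sign of $\cos\theta$.

*Proof.* Up to sign, the derivatives of orders $2j$ and $2j-1$ are

$$\sum_th_t\cos(2^t\theta)\,4^{tj}\qquad\text{and}\qquad\sum_t2^{-t}h_t\sin(2^t\theta)\,4^{tj}.$$

If the odd derivatives up to order $2m-1$ have modulus below $\eta$ at $\theta$, Lemma 4 with $v=0$ gives $|h_t\sin2^t\theta|\le2^{-7m^2}$ for all $t$. If the even derivatives up to order $2m$ are also that small, the same bound holds for $|h_t\cos2^t\theta|$. This forces $h=0$ and proves (a).

In (b), all the sines are at most $2^{-7m^2}$ in modulus, so $\cos2^t\theta>0$ for $t\ge1$. The vector $\tilde h=(\epsilon h_0,h_1,\dots,h_{m-1})$ therefore satisfies $|\tilde h_t-h_t\cos2^t\theta|\le2^{-7m^2}$. For $1\le j<m$, the integer $\sum_t\tilde h_t4^{tj}$ has modulus at most $\eta+m2^{-5m^2}<1$, so it vanishes. Hence $\tilde h=h_{m-1}P$. ∎

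Lemma 1 now gives

$$|I(h)|\le C^m2^{10m^2/r}N^{-1/r}\qquad\text{whenever }r(h)\le r\le2m.\tag{8}$$

**Lemma 6.** There is an absolute constant $C_1$ such that, if $n\ge C_1m^3$, then

$$|I(P)|\ge2^{-m-2}N^{-1/(2m)},\qquad|I(\ell P)|\le4|I(P)|\quad\text{for all integers }\ell\ne0.$$

*Proof.* Put $\Psi(u)=(-1)^{m-1}\sum_tP_tX_t(2^{1-m}u)$. Expanding the cosines gives

$$\Psi(u)=\frac12\sum_{j\ge m}(-1)^{j-m}\xi_j\frac{u^{2j}}{(2j)!},\qquad\xi_j=\prod_{i=1}^{m-1}(1-4^{i-j})\in[\tfrac23,1].$$

With $\kappa=\xi_m/(2(2m)!)$, it follows that

$$\Psi^{(i)}(u)=\big(1+O(m^{-2})\big)(\kappa u^{2m})^{(i)}\qquad(0\le u\le1,\ i=0,1,2).\tag{9}$$

Let $u_\ell=(10\kappa|\ell|N)^{-1/(2m)}$. Then $(|\ell|N)^{-1/(2m)}\le u_\ell\le1$. By symmetry, $I(\ell P)$ is an average over $\theta\in[0,\pi]$. We split this range into three parts, using $u=2^{m-1}\theta$.

- On $0\le u\le u_\ell$, the phase $|\ell|N\Psi$ lies in $[0,1/8]$. The integral in $u$ has modulus between $u_\ell/\sqrt2$ and $u_\ell$.
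- On $u_\ell\le u\le1$, the derivative of the phase is increasing and at least $m/(6u_\ell)$. The integral in $u$ is $O(u_\ell/m)$.
- On $2^{1-m}\le\theta\le\pi$, the hypothesis of Lemma 5(b) fails for $h=P$, since its conclusion would force $\cos\theta>0$ and $\sin\theta\le2^{-7m^2}$. By Lemma 1, the integral in $\theta$ has modulus at most $C^m(|\ell|N)^{-1/(2m-1)}$. For large $C_1$ this is at most $2^{-m}u_\ell/m$.

Thus $\pi2^{m-1}|I(\ell P)|\in[u_\ell/2,2u_\ell]$. Since $u_\ell\le u_1$, both assertions follow. ∎

The next lemma, proved in Appendix A, bounds the total weight of the nearly resonant frequencies.

**Lemma 7.** Let $1\le v\le m$ and $H\ge2$. Let $\mathcal R_v$ be the set of $h\in\mathbb Z^m$ such that $1\le|h_t|\le H$ for all $t$ and, at some $\theta$, $|\phi_h^{(2j)}(\theta)|<\eta$ for $1\le j\le m-v$. Then

$$\sum_{h\in\mathcal R_v}\prod_t|P_t/h_t|\le\big(2^{m^2}\log H\big)^{Cv}.$$

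### 4.5 The lower bound

*Proof of Theorem 1(ii).* Throughout, $n$ is large in terms of $p$. For a test supported on $[0,m)$, replace each $g_{a_t}$ by $S_jg_{a_t}$ with $j=\lceil6n\rceil$. The invariant density lies in $L^{3/2}$, so Hölder's inequality gives $\mathbb EW_j(QNX_t)\le C2^{-j/3}$. By (2),

$$\mathbb E\chi_a=\sum_h\gamma(h)I(h)+O(C^mN^{-2}),\qquad\gamma(h)=\prod_t\hat g_{a_t}(h_t).\tag{10}$$

The sum runs over $h_t=a_t+Q\ell_t$ with $|\ell_t|<2^j$. In particular, $|h_t|\le H:=Q2^j$.

**Case 1: $w\le\sqrt n$.** Let $d$ be the order of 4 modulo $p$. Let $m$ be the largest number of the form $dp^i$ with $C_2m^4\le n$, where $C_2\ge C_1$ is a large absolute constant. Then $m\asymp_pn^{1/4}$, and

$$(z-1)P(z)\equiv(z^d-1)^{p^i}\equiv z^m-1\pmod p.$$

Thus every $P_t\equiv1\pmod p$.

Take the test $a=P\bmod Q$. The vector $P$ occurs in (10), and every $h$ in that sum has all entries congruent to 1 modulo $p$. By (1),

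$$|\gamma(h)|=|\gamma(P)|\prod_t|P_t/h_t|,\qquad|\gamma(P)|\ge(2/\pi)^m2^{-m^3}.$$

Put $B=|\gamma(P)I(P)|$. Lemma 6 gives

$$B\ge2^{-m^3-2m-2-n/(2m)}\ge2^{-O_p(n^{3/4})}.\tag{11}$$

The error term in (10) is therefore $o(B)$. Any other multiple $\ell P$ in the sum has $|\ell|\ge2$. By Lemma 6, these multiples contribute at most $4B\sum_{|\ell|\ge2}|\ell|^{-m}=o(B)$.

Suppose that some $h$ in the sum has $r(h)=2m$. Lemma 5(b) gives $(\epsilon h_0,h_1,\dots,h_{m-1})=\ell P$. Modulo $p$, the last entry gives $\ell\equiv1$, and the first then gives $\epsilon\equiv1$. As $p$ is odd, $\epsilon=1$ and $h=\ell P$.

Every remaining $h$ thus has $r(h)=2m-v$ with $1\le v<2m$. At some point its derivatives of orders $1,\dots,2m-v-1$ are all smaller than $\eta$, so $h\in\mathcal R_{\min(v,m)}$. Since $\frac1{2m-v}-\frac1{2m}\ge\frac v{4m^2}$, (8) and Lemma 6 give

$$|I(h)|\le2^{Cm^2-vn/(4m^2)}|I(P)|.$$

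Also $\log H\le8n\le2^{m^2}$. By Lemma 7, the remaining frequencies contribute at most

$$B\sum_{v\ge1}2^{v(Cm^2-n/(4m^2))}.$$

This is $o(B)$ if $C_2$ is large enough. Hence $\beta\ge B/2$. Since $\Lambda\ge n^{3/4}/2$, (11) proves the claim.

**Case 2: $\sqrt n<w\le7n^{2/3}$.** Take $m=\lfloor c_2\sqrt w\rfloor$, where $c_2\le1/2$ is an absolute constant small enough that $C_1m^3\le n$. Use the test $a=P$, whose entries have modulus at most $Q^{1/4}$.

By (1), $|\gamma(P)|\ge(2/\pi)^m$. In each factor $S_jg_{P_t}$, the moduli of the coefficients with $\ell\ne0$ sum to at most $CnQ^{-3/4}$. As $n<w^2$,

$$\sum_{h\ne P}|\gamma(h)|\le(1+CnQ^{-3/4})^m-1\le Q^{-1/2}\le2^{-2m^2}.$$

All these $h$ are nonzero, so $|I(h)|\le C^m|I(P)|$ by (8) and Lemma 6. The term $h=P$ dominates (10), and

$$\beta\ge C^{-m}N^{-1/(2m)}\ge2^{-Cn/\sqrt w}\ge2^{-2C\Lambda}.$$

**Case 3: $w>7n^{2/3}$.** Put

$$m=\big\lfloor\tfrac12\sqrt{\min(w,n)}\big\rfloor,\qquad M=\big\lceil2^{m+5+n/m}\big\rceil\le N.$$

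By (9), $|N\sum_tP_tX_t|\le1/(2M)$ when $|\theta|\le2^{1-m}(MN)^{-1/(2m)}$. This event has probability at least $2^{-m-1}N^{-1/m}\ge16/M$.

The Fejér kernel $\sum_{|\ell|<M}(1-|\ell|/M)e(\ell y)$ is nonnegative, and it is at least $M/4$ for $|y|\le1/(2M)$. Taking its expectation at $y=N\sum_tP_tX_t$ gives $1+2\sum_{0<\ell<M}|I(\ell P)|\ge4$. So $|I(\ell P)|\ge1/M$ for some $0<\ell<M$.

In this case $w\ge m^2+2m+2n/m+16$, and hence $Q\ge4\pi M^22^{m^2}$. In particular, $a=\ell P$ is a nonzero test. Since $|g_a(y)-e(ay)|\le2\pi|a|/Q$ for every integer $a$,

$$\beta\ge\frac1M-\frac{2\pi M2^{m^2}}Q\ge\frac1{2M}\ge2^{-C\Lambda}.\qquad∎$$

## 5 Guarantees for the PRNG based on the k-logistic map

### 5.1 Serial tests at arbitrary lags

**Corollary 1.** Let the seed be invariant or uniform. For any $d\le c\Lambda/w$ distinct times, the law of $(Z_{t_1},\dots,Z_{t_d})$ is within $C2^{-c\Lambda/2}$ of the uniform law in total variation.

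*Proof.* By Cauchy–Schwarz and Parseval's identity on $(\mathbb Z/Q)^d$, the distance is at most $\frac12Q^{d/2}$ times the bias. Apply Theorem 1(i), with its constant $c$. ∎

For fixed $L$, any $ck^{3/4}/L$ outputs are thus within $\exp(-\Omega(k^{3/4}))$ of uniform. This accuracy is optimal for the invariant seed, because the test in Case 1 reads only $O(k^{1/4})$ consecutive outputs.

These expectations also describe a single stream. There are countably many tests, so by Birkhoff's theorem, for almost every seed the time average of each test along the exact orbit converges to $\mathbb E\chi_a$.

### 5.2 Finite precision

**Corollary 2.** Let $N=10^k$, $Q=10^L$ and $D\ge4(k+L)$. Start from a uniformly random $D$-digit seed in $[0,1)$, and truncate the value of $f$ to $D$ decimals at every step. Then every linear test on the first $D$ outputs has bias at most $C2^{-c\Lambda}$.

*Proof.* Obtain the seed by truncating a uniform $x_0$. At time $t$, the computed and exact orbits differ by at most $4^{t+1}10^{-D}$. Their outputs agree unless $x_t$ is that close to a multiple of $1/(NQ)$.

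The density of $x_t$ is at most twice the invariant density, which gives mass $O(\sqrt s)$ to any set of length $s$. The probability of a disagreement before time $D$ is therefore at most

$$C2^D(NQ10^{-D})^{1/2}\le C2^{-D/5}.$$

Since $\Lambda\le2D$, Theorem 1(i) completes the proof. ∎

This finite generator expands $D$ random digits into $DL$ digits of small bias.

## 6 Extending to other parameters and to the k-tent map

### 6.1 Other control parameters

Now let $f(x)=\mu x(1-x)$ with $0<\mu\le4$.

**Theorem 2.** Suppose that $f$ has an absolutely continuous invariant probability measure $\nu$, and that the orbit of $1/2$ is infinite. Let $\beta_\mu(N,Q)$ be the bias when $x_0$ has law $\nu$. Then, for each fixed $Q$, $\beta_\mu(N,Q)\to0$ as $N\to\infty$.

*Proof.* The measure $\nu$ is ergodic and has positive entropy [18]. The map has neither periodic attractors nor wandering intervals, so the partition at $1/2$ is a one-sided generator [19]. Hence $x_0$ is not almost surely determined by $x_1$. In other words, the conditional probability $\zeta(x)$ of $x_0=x$, given $x_1=f(x)$, is less than 1 on a set of positive measure.

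Fix $m\ge2$. Given $x_m$, let $x'_0$ be a conditionally independent copy of $x_0$, and put $x'_t=f^t(x'_0)$. By the ergodic theorem and dominated convergence,

$$\varepsilon_m:=\Pr(x'_1=x_1)=\mathbb E\prod_{t=1}^{m-1}\zeta(x_t)\longrightarrow0\qquad(m\to\infty).$$

By stationarity we may assume $a_0\ne0$. With $G(x_0)=\prod_{t<m}g_{a_t}(Nx_t)$, Cauchy–Schwarz gives

$$|\mathbb E\chi_a|^2\le\mathbb E\big|\mathbb E[G\mid x_m]\big|^2=\mathbb E\,G(x_0)\overline{G(x'_0)}.\tag{12}$$

Cut the range of $x_m$ at the critical values of $f^m$. The right side of (12) becomes a finite sum of integrals over pairs of analytic inverse branches, with integrable weights. We claim that for a pair with $x_1\not\equiv x'_1$, the function $x_0$ is not a linear combination of

$$1,\ x_1,\dots,x_{m-1},\ x'_0,\dots,x'_{m-1}.$$

Let $s\ge1$ be the last time at which the two branches differ. Then $x'_s=1-x_s$, that is, $f^s(x'_0)=1-f^{s-1}(x_1)$. Regard all the functions as algebraic functions of $x_1$, and continue them towards $x_1=f(1/2)$.

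The critical values of $f^s$ are $f^i(1/2)$ for $1\le i\le s$, and none of them equals $1-f^s(1/2)$. Indeed, equality would give $f^{s+1}(1/2)=f^{i+1}(1/2)$ if $i<s$, and $f^s(1/2)=1/2$ if $i=s$. Both contradict the infinite critical orbit. So every branch of $x'_0$, and hence every function in the list, is holomorphic at $x_1=f(1/2)$. However,

$$x_0=\tfrac12\pm\sqrt{(f(1/2)-x_1)/\mu}$$

has a branch point there. This proves the claim.

For such a pair, every phase $\sum_{t<m}(h_tx_t+h'_tx'_t)$ with $h_0\ne0$ is analytic and nonconstant. It sends an integrable weight to an absolutely continuous measure, so its oscillatory integral tends to zero by the Riemann–Lebesgue lemma.

Replace each $g_{a_t}$ in (12) by $S_jg_{a_t}$. Both $Nx_t$ and $Nx'_t$ become uniform modulo 1, so by (2) the upper limit of the error as $N\to\infty$ is at most $C^m\int_0^1W_j$. This tends to zero as $j\to\infty$. All frequencies of $S_jg_{a_0}$ are nonzero, so the pairs with $x_1\not\equiv x'_1$ contribute $o(1)$ to (12).

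There are finitely many choices of $(a_0,\dots,a_{m-1})$. Therefore $\limsup_N\beta_\mu(N,Q)^2\le\varepsilon_m$, and we let $m\to\infty$. ∎

By Lyubich's theorem [20], for almost every $\mu$ the map has either an attracting cycle or an absolutely continuous invariant probability measure. Only countably many parameters have a finite critical orbit. On a cycle of period $q$, the test $Z_0-Z_q$ has bias 1. Thus, for almost every $\mu$ and with the seed drawn from the physical measure, the bias tends to zero exactly when there is no attracting cycle.

### 6.2 Comparison with the k-tent map

**Proposition 1.** Consider the tent map of slope 2 with a uniform seed. If $N$ is even and $Q\nmid4$, the test $Z_1-2Z_0$ has bias exactly $\frac12\cos(\pi/Q)$.

*Proof.* On each half of $[0,1]$, $Nx_0$ is uniform modulo 1. So $Z_0$ is uniform there, and $\xi=\lfloor2\{QNx_0\}\rfloor$ is an independent fair bit. Modulo $Q$, the value $Z_1-2Z_0$ is almost surely $\xi$ on the left half and $-4Z_0-\xi-1$ on the right half. The conditional means of the test are $(1+e(1/Q))/2$ and $0$, respectively. ∎

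Both maps are reported in [5] to pass the batteries once $k$ is large enough. Linear tests separate them for all large $k$.

## 7 Discussions

The exponent $3/4$ can be read from (11). A resonance of length $m$ acts on a set of measure about $2^{-n/(2m)}$. Its coefficients are so large that a fixed number of output digits detects it only with weight $2^{-\Theta(m^3)}$. The two losses balance at $m\asymp n^{1/4}$. Longer output words expose resonances up to length about $\min(\sqrt w,\sqrt n)$, which accounts for the other two regimes.

The results have several limits. The constants are not optimized, so they do not certify a small value such as $k=4$. Small bias does not imply cryptographic security. With rounding, Corollary 2 covers only a number of steps proportional to the precision. Theorem 2 gives no rate.

Some hypothesis on $Q$ is necessary in Theorem 1(ii). For $Q=2$, the symmetry $x_0\mapsto1-x_0$ flips $Z_0$ almost surely and fixes all later outputs, so $\beta=0$. Cases 2 and 3 of the proof apply to every $Q$. We leave open the true rate for powers of two with $4\le Q\le2^{\sqrt n}$.

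## 8 Conclusions

The randomization observed by Machicao and Bruno holds simultaneously for all linear tests on the infinite output stream. At $\mu=4$ we have determined its rate, up to constants in the exponent, for every large zoom depth and every decimal word length. For fixed $L$, a depth of order $(\log(1/\varepsilon))^{4/3}$ is necessary and sufficient to bring every linear bias below a small $\varepsilon$, among sufficiently large depths.

## Appendix A: Counting near-resonances

*Proof of Lemma 7.* For each index $t$,

$$\sum_{1\le|h_t|\le H}|P_t/h_t|\le U:=2^{m^2+2}\log H.$$

If $v\ge m-1$, the bound $U^m\le U^{2v}$ suffices. Assume $v\le m-2$. For each $h\in\mathcal R_v$, fix a point $\theta$ as in the definition and put $b_t=h_t\cos2^t\theta$.

*Most entries are large.* One of $|\cos2^{m-2}\theta|$ and $|\cos2^{m-1}\theta|$ is at least $1/2$, so $\max_t|b_t/P_t|\ge2^{-2m-1}$. By Lemma 4, every set of $v$ indices contains some $u$ with

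$$|h_u/P_u|\ge8^{-vm}\big(2^{-2m-1}-2^{-9m^2}\big)\ge2^{-6vm}.$$

Thus $|P_t/h_t|\le2^{6vm}$ for all but at most $v-1$ indices. For those indices, $|P_t/h_t|\le2^{m^2}$. Consequently,

$$\prod_{t\in S}|P_t/h_t|\le2^{7vm^2}\qquad\text{for every set }S\text{ of indices}.\tag{13}$$

*Few data determine $h$.* At most one index satisfies $|\cos2^t\theta|<4^{-m}$, because every later index $s<m$ then has $|\sin2^s\theta|\le2^{-m}$. Call this index $t_1$, and put $t_1=0$ if there is none.

Let $t_2$ maximize $|h_t|$ over $t\ne t_1$, and let $M$ be the power of two with $M\le|h_{t_2}|<2M$. Let $F$ consist of the first $v$ indices outside $\{t_1,t_2\}$. Divide the circle into at most $7M/\eta$ arcs of length at most $\eta/M$.

We claim that $h$ is determined by $t_1,t_2,M$, the arc containing $\theta$, and the entries of $h$ on $F\cup\{t_1\}$. Suppose that $h'$, with associated vector $b'$, has the same data. Then

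$$\big|b_t-b'_t-(h_t-h'_t)\cos2^t\theta\big|\le2^m\eta\qquad(t\ne t_1).$$

In particular, $|b_u-b'_u|\le2^m\eta$ for $u\in F$. Lemma 4, applied to $b-b'$ with $\varepsilon=2\eta$, gives $|b_t-b'_t|\le2^{5m^2}\eta$ for every $t$. For $t\ne t_1$ it follows that

$$|h_t-h'_t|\le4^m\big(2^{5m^2}+2^m\big)\eta<1.$$

So $h=h'$, as claimed.

*Summation.* There are at most $m^2(1+\log H)$ choices of $(t_1,t_2,M)$, each with at most $7M/\eta$ arcs. The index $t_2$ contributes a factor of at most $2^{m^2}/M$. Summing over the $v+1$ free entries contributes at most $U^{v+1}$, and (13) bounds the product over the other indices. The powers of $M$ cancel, and the total is at most

$$7m^2(1+\log H)\,2^{11m^2}\,U^{v+1}\,2^{7vm^2}\le\big(2^{m^2}\log H\big)^{Cv}.\qquad∎$$
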